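\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\Var}{Var}

\title{Hamiltonian cycles, expanding links,\\ and complexes of large dimension}
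\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a local-to-global theorem for tight Hamiltonian paths and cycles, with constants that do not depend on the dimension. Let $\Delta$ be a $d$-dimensional complex on $n$ vertices in which the link of every set of $d-1$ vertices is a robustly expanding graph. Then $\Delta$ is traceable if $n\ge Cd$, and Hamiltonian if $n\ge Cd\log(2d)$, where $C$ depends only on the expansion. For degree conditions we obtain the following.
\begin{compactenum}[(1)]
\item Ridge degrees of at least $(\frac12+\varepsilon)n$ force traceability for $n\ge C_\varepsilon d$, and Hamiltonicity for $n\ge C_\varepsilon d\log(2d)$.\\
(R\"odl, Ruci\'nski and Szemer\'edi proved this for $d$ fixed and $n\to\infty$.)
\item In the same ranges, the conditions of Ore, P\'osa and Chv\'atal are also sufficient, if they are imposed link by link with a margin of $\varepsilon n$.\\
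(Unlike in the work of Benedetti, Seccia and Varbaro, traceability is not assumed and the cycle is tight.)
\item There are non-Hamiltonian $d$-complexes on $2d+2$ vertices in which every ridge has at least $\frac34-o(1)$ times the largest possible degree.\\
(So the Katona--Kierstead conjecture fails without a lower bound on $n/d$.)
\end{compactenum}
\end{abstract}

\section*{Introduction}

In 1952 Dirac proved that a graph on $n\ge3$ vertices is Hamiltonian if all its degrees are at least $\frac n2$ \cite{Dirac}. Over the next twenty years Ore \cite{Ore}, P\'osa \cite{Posa} and Chv\'atal \cite{Chvatal} showed that many degrees may be smaller, as long as other degrees make up for them. Much later, K\"uhn, Osthus and Treglown \cite{KOT} found a common explanation for the approximate forms of these theorems. Each condition forces the graph to be a \emph{robust expander}, and large robust expanders of linear minimum degree are Hamiltonian.

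The higher-dimensional story begins in 1999 with Katona and Kierstead \cite{KK}. A $d$-dimensional complex is \emph{traceable} (resp.\ \emph{Hamiltonian}) if its vertices can be arranged on a line (resp.\ on a circle) so that any $d+1$ consecutive ones form a facet. Degrees of vertices are replaced by degrees of \emph{ridges}, that is, of sets of $d$ vertices. Katona and Kierstead conjectured that ridge degrees of at least $\lfloor\frac{n-d+2}{2}\rfloor$ force Hamiltonicity; see also \cite{RR}. The results obtained since then are of two kinds.
\begin{compactitem}
\item \emph{Results for fixed $d$ and very large $n$.} R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS08} proved that degree $(\frac12+\varepsilon)n$ suffices for $n\ge n_0(d,\varepsilon)$, and they obtained the exact bound for $d=2$ \cite{RRS11}. The exact bound for every fixed $d$ has been announced by Letzter, Lang, Ranganathan and Sanhueza-Matamala (see \cite{Zhang}). There are an Ore-type theorem by Tang and Yan \cite{TY}, a P\'osa-type theorem for $d=2$ by Sch\"ulke \cite{Sch}, a Chv\'atal-type theorem by Zhang \cite{Zhang}, and the general Hamilton frameworks of Lang and Sanhueza-Matamala \cite{LS22,LS24}.
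\item \emph{Results in which $n$ may be comparable to $d$.} Katona and Kierstead \cite{KK} proved Hamiltonicity from degrees of about $(1-\frac1{2d+2})n$, a requirement that approaches completeness as $d$ grows. Benedetti, Seccia and Varbaro \cite{BSV} gave Dirac-, Ore- and P\'osa-type theorems for all $n>2d$. These assume that the complex is traceable, and they produce a \emph{weakly}-Hamiltonian cycle, in which consecutive facets only need to intersect.
\end{compactitem}
The gap between the two kinds is a central concern of \cite{BSV}. Proofs of the first kind treat $d$ as a constant. They typically count configurations with at least $d$ facets, and even in a random complex these have exponentially small density. We know of no subexponential bound for $n_0(d,\varepsilon)$ in the literature.

\medskip
In this paper we obtain conclusions of the first kind with an essentially linear number of vertices. The hypothesis is local. Call a graph on $N$ vertices a \emph{$\nu$-expander} if any two vertex sets $A,B$ with $|A|+|B|\ge(1-\nu)N$ are joined by at least $\nu|A||B|$ adjacent pairs. This is a one-parameter form of robust expansion. Call a $d$-complex \emph{locally $\nu$-expanding} if the link of every set of $d-1$ vertices is a $\nu$-expander.

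\begin{mainthm}[Local-to-global, Theorems \ref{thm:path} and \ref{thm:cycle}]
For every $\nu>0$ there is a $C$ such that the following holds for all $d\ge1$. Every locally $\nu$-expanding $d$-complex on $n$ vertices is traceable if $n\ge Cd$, and Hamiltonian if $n\ge Cd\log(2d)$.
\end{mainthm}

Since $n>d$, the first bound is optimal up to the constant and the second up to the logarithm. For $d=1$ this is the undirected case of the theorem of \cite{KOT}. For fixed $d$ and $n\to\infty$ we have not seen the statement in print, although it can presumably be extracted from \cite{LS24}. The classical degree conditions all imply expansion, so they lift to every dimension at once.

\begin{mainthm}[Higher-dimensional Dirac, Ore, P\'osa and Chv\'atal, Corollary \ref{cor:degrees}]
For every $0<\varepsilon\le\frac12$ there is a $C$ such that the following holds for all $d\ge 1$. Let $\Delta$ be a $d$-complex on $n$ vertices, and let $N=n-d+1$. Suppose that one of these conditions holds:
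\begin{compactenum}[\rm (A)]
\item every ridge has degree at least $(\frac12+\varepsilon)N$;
\item $\deg\sigma+\deg\sigma'\ge(1+\varepsilon)N$ for all ridges $\sigma,\sigma'$ whose union is a non-face with $d+1$ v\-er\-ti\-ces;
\item in the link of any $d-1$ vertices, the degrees $d_1\le\dots\le d_N$ satisfy $d_i\ge i+\varepsilon N$ for all $i<\frac N2$;
\item in each such link, for all $i<\frac N2$, either $d_i\ge i+\varepsilon N$ or $d_{\lceil N-i-\varepsilon N\rceil}\ge N-i$.
\end{compactenum}
Then $\Delta$ is traceable if $n\ge Cd$, and Hamiltonian if $n\ge Cd\log(2d)$.
\end{mainthm}

In particular, the R\"odl--Ruci\'nski--Szemer\'edi theorem holds with $n_0=O_\varepsilon(d\log 2d)$. In (C) and (D) each link may rank the vertices in its own way. (Sch\"ulke's condition refers instead to one global ranking; we do not claim to recover the criteria of \cite{Sch,Zhang}.) Compared with \cite{BSV}, we pay a margin of $\varepsilon N$ in the degrees and a factor $C\log(2d)$ in the number of vertices. In return, traceability is no longer assumed and the cycle is tight.

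One may wonder if it would be enough for the links to be large, whatever the ratio $n/d$. The answer is negative.

\begin{mainthm}[Theorem \ref{thm:counter}]
For every odd $d\ge17$, the Katona--Kierstead conjecture is false for $n=2d+2$. As $d\to\infty$, the counterexamples can be chosen with all ridge degrees at least $(\frac34-o(1))N$.
\end{mainthm}

The proof of Main Theorem I uses neither regularity nor absorbers. We follow a single number: the proportion $p_t$ of pairs $(T,\sigma)$, with $|T|=t$, such that some path covers exactly $T$ and then ends in the ordered ridge $\sigma$. The passage from $t$ to $t+1$ splits into bipartite graphs, each of which is a random sample of a link. In Section \ref{sec:links} we show that almost all these samples expand. In Section \ref{sec:ham} we deduce that $p_t$ essentially never decreases, and that it eventually exceeds $\frac12$. Two half-paths must then fit together, by the pigeonhole principle. For cycles we also need to forget a prescribed starting ridge, which takes about $\log d$ stages of length $O(d)$. Section \ref{sec:KK} contains the counterexample.

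\section*{Notation}
Throughout, $\Delta$ is a $d$-dimensional simplicial complex on a set $V$ of $n$ vertices, $d\ge1$, and $N=n-d+1$. By \emph{facet} we mean $d$-face. A \emph{ridge} is any set of $d$ vertices, and its \emph{degree} is the number of facets containing it (possibly zero). A \emph{word} is a sequence of $d$ distinct vertices; the reverse of a word $\sigma$ is $\overline\sigma$. When no confusion arises, we identify a sequence with its set of entries.

A \emph{tight path} is a sequence of at least $d$ distinct vertices in which any $d+1$ consecutive ones form a facet. It \emph{starts} and \emph{ends} with the words formed by its first and last $d$ vertices. Two tight paths can be glued if the first ends with the word that starts the second, and they share no other vertex.

For a set $\tau$ of $d-1$ vertices, the \emph{link} $L_\tau$ is the graph on the $N$ vertices of $V\setminus\tau$ in which $xz$ is an edge if $\tau\cup\{x,z\}$ is a facet. We write $\Gamma_\tau(X)$ for the set of vertices that have a neighbor in $X$ in this graph. In any graph, $e(A,B)$ is the number of adjacent pairs in $A\times B$; the sets $A$ and $B$ may overlap. Logarithms are natural.

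For $P\neq\emptyset$ we set $\dens_P(Z)=|P\cap Z|/|P|$. We use Hoeffding's inequality \cite{Hoeffding} in the following form. If $P$ is a uniformly random $m$-subset of $G$, then each of the events $\dens_P(Z)\ge\dens_G(Z)+u$ and $\dens_P(Z)\le\dens_G(Z)-u$ has probability at most $e^{-2u^2m}$. The same bounds hold for the proportion of heads in $m$ independent coin tosses.

\section{Expanding links and ridge degrees}\label{sec:links}

In this section we check that the classical conditions imply expansion, and we show that expansion survives random sampling.

\subsection{A foreword on degree conditions for graphs}

\begin{definition}[expander, locally expanding]
A graph on $N$ vertices is a \emph{$\nu$-expander} if
\[ e(A,B)\ge\nu|A||B|\qquad\text{whenever}\qquad |A|+|B|\ge(1-\nu)N .\]
The complex $\Delta$ is \emph{locally $\nu$-expanding} if $L_\tau$ is a $\nu$-expander for every set $\tau$ of $d-1$ vertices.
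\end{definition}

A $\nu$-expander is also a $\nu'$-expander for all $\nu'<\nu$. Taking for $A$ a single vertex and for $B$ its non-neighbors, we see that all degrees in a $\nu$-expander exceed $\nu N$. The next lemma is essentially contained in \cite{KOT}; we prove it because our definition is phrased differently.

\begin{lemma}\label{lem:classical}
Let $0<\varepsilon\le\frac12$, and let $L$ be a graph on $N\ge4/\varepsilon$ vertices, with degrees $d_1\le\dots\le d_N$.
\begin{compactenum}[\rm (i)]
\item If $\deg u+\deg v\ge(1+\varepsilon)N$ for all distinct non-adjacent $u,v$, then $d_i\ge i+\frac\varepsilon2N$ for all $i<\frac N2$.
\item If for all $i<\frac N2$ either $d_i\ge i+\varepsilon N$ or $d_{\lceil N-i-\varepsilon N\rceil}\ge N-i$, then $L$ is an $\frac{\varepsilon^2}{36}$-expander.
\end{compactenum}
\end{lemma}

\begin{proof}
(i) Suppose $d_i<i+\frac\varepsilon2N$ with $i<\frac N2$. Then the $i$ vertices of smallest degree form a clique $S$, and each of them has fewer than $\frac\varepsilon2N+1$ neighbors outside $S$. So some $v\notin S$ has fewer than $(\frac\varepsilon2N+1)\frac{i}{N-i}\le\min\{i,\frac\varepsilon2N+1\}$ neighbors in $S$. This $v$ misses some $u\in S$, and $\deg v<N-i+\frac\varepsilon2N$. Hence $\deg u+\deg v<(1+\varepsilon)N$, a contradiction.

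(ii) Set $\rho=\varepsilon/6$ and $\nu=\rho^2$, so that $2\rho+\nu\le\varepsilon/2$. By the case $i=1$, either $d_1>\varepsilon N$ or more than $\varepsilon N+1$ vertices are adjacent to all others. Either way $d_1\ge\varepsilon N$.

Suppose that sets $A,B$ of sizes $a,b$ violate the expander condition. Deleting from the larger set a vertex with the most neighbors in the other set does not increase $e(A,B)/ab$. So we may assume $a+b=\lceil(1-\nu)N\rceil$ and $1\le a\le b$. If $a\le\frac\varepsilon2N$, then every vertex has at least $(\frac\varepsilon2-\nu)N\ge\nu b$ neighbors in $B$, which is impossible. Thus $i=\lfloor(1-\rho)a\rfloor$ satisfies $1\le i<\frac N2$.

More than $(1-\rho)a$ vertices of $A$ have fewer than $\rho b$ neighbors in $B$. Therefore
\[d_i<N-b+\rho N\le a+(\nu+\rho)N<i+1+\tfrac\varepsilon2N\le i+\varepsilon N.\]
Likewise, more than $(1-\rho)b$ vertices of $B$ have degree less than $N-a+\rho a\le N-i$. Since
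\[(1-\rho)b\ge N-a-(\nu+\rho)N>N-i-1-\tfrac\varepsilon2N\ge N-i-\varepsilon N+1,\]
we also have $d_{\lceil N-i-\varepsilon N\rceil}<N-i$, a contradiction.
\end{proof}

\subsection{Fair sets and random samples of a link}\label{sec:fair}

From here to the end of Section \ref{sec:cycles}, the complex $\Delta$ is locally $\nu$-expanding, with $0<\nu\le\frac12$. \textbf{All constants depend only on $\nu$.} We set
\[\kappa=\frac\nu4,\qquad\delta=\frac{\nu}{12},\qquad\gamma=\frac{\delta}{12},\qquad K=\Big\lceil\frac1{\nu\delta}\Big\rceil,\]
and we assume $d\le\gamma n$. For a set $\tau$ of $d-1$ vertices and $F\subseteq V\setminus\tau$, let
\[B_{\tau,F}=(V\setminus\tau)\setminus\Gamma_\tau(F),\qquad
A_{\tau,F}=\{x\in V\setminus\tau:\ |\Gamma_\tau(x)\cap B_{\tau,F}|<\nu\delta n\}.\]

\begin{definition}[fair]
The \emph{test sets} are the sets $\Gamma_\tau(x)$, $A_{\tau,F}$ and $B_{\tau,F}$, for all $\tau$, all $x\notin\tau$ and all $F$ with $|F|\le K$. A set $G\subseteq V$ is
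\begin{compactitem}
\item \emph{very fair}, if $|G|\ge\frac25n$ and $|\dens_G(Z)-\dens_V(Z)|\le\frac\delta2$ for all test sets $Z$;
\item \emph{fair}, if $|G|\ge\frac13n$ and $|\dens_G(Z)-\dens_V(Z)|\le\delta$ for all test sets $Z$;
\item \emph{almost fair}, if it is obtained from a fair set by deleting at most $\gamma n$ vertices.
\end{compactitem}
\end{definition}

Deleting $r$ vertices from $G$ changes each density by at most $r/|G|$. Hence a very fair set remains fair after the deletion of at most $\gamma n$ vertices. Also, if $Q$ is almost fair, then
\begin{equation}\label{eq:almost}
|\dens_Q(Z)-\dens_V(Z)|\le\tfrac54\delta\quad\text{for all test sets }Z,\qquad\text{and}\qquad\dens_Q(\Gamma_\tau(x))\ge\tfrac34\nu .
\end{equation}
The second inequality follows from the first, because $|\Gamma_\tau(x)|>\nu N\ge\nu(1-\gamma)n$.

\begin{definition}[defect]
Let $P,Q$ be nonempty subsets of $V\setminus\tau$. The \emph{defect} $\dft(\tau,P,Q)\in[0,1]$ is the smallest nonnegative number such that for all nonempty $X\subseteq P$,
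\[\dens_Q(\Gamma_\tau(X))\ \ge\ \min\{\dens_P(X)+\kappa,\,1\}-\dft(\tau,P,Q).\]
\end{definition}

So defect zero is a strict form of Hall's condition for the bipartite graph between $P$ and $Q$. The test sets control the defect, by a fingerprint argument in the style of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{lem:defect}
Suppose that for all $F\subseteq P$ with $|F|\le K$,
\begin{equation}\label{eq:test}
\dens_P(A_{\tau,F})\le\dens_V(A_{\tau,F})+2\delta\qquad\text{and}\qquad\dens_Q(B_{\tau,F})\le\dens_V(B_{\tau,F})+2\delta .
\end{equation}
Then $\dft(\tau,P,Q)\le\xi$, where $\xi$ is the proportion of $z\in Q$ with $\dens_P(\Gamma_\tau(z))<\frac\nu2$. In particular, the defect is zero if $P$ and $Q$ are almost fair.
\end{lemma}

\begin{proof}
Let $X\subseteq P$ be nonempty, and set $a=\dens_P(X)$ and $b=\dens_Q(\Gamma_\tau(X))$. Start with $F=\emptyset$. As long as some $x\in X$ lies outside $A_{\tau,F}$, add it to $F$. Each addition removes at least $\nu\delta n$ vertices from $B_{\tau,F}$, so we stop with $|F|\le K$. For the final $F$, the set $A=A_{\tau,F}$ contains $X$, and $B=B_{\tau,F}$ contains $Q\setminus\Gamma_\tau(X)$.

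\textsc{Case 1:} $|B|\ge\delta n$. Then $e(A,B)<\nu\delta n|A|\le\nu|A||B|$, so $|A|+|B|<(1-\nu)n$. By \eqref{eq:test} we get $a+(1-b)\le1-\nu+4\delta$, whence $b\ge a+\kappa$.

\textsc{Case 2:} $|B|<\delta n$. By \eqref{eq:test}, $b\ge1-3\delta=1-\kappa$. If $a\le1-\frac\nu2$, this gives $b\ge a+\kappa$. Otherwise every $z$ with $\dens_P(\Gamma_\tau(z))\ge\frac\nu2$ has a neighbor in $X$, and $b\ge1-\xi$.

The last claim follows from \eqref{eq:almost}.
\end{proof}

Let $G$ be a fair set. A \emph{$t$-cell} of $G$ is a triple $(\tau,P,Q)$, where $\tau$ is a sequence of $d-1$ distinct vertices of $G$, the sets $P,Q$ partition $G\setminus\tau$, and $|P|=t+1$. Let $\eta_t$ be the average defect of the $t$-cells. It is essential that the next estimate does not involve $d$.

\begin{lemma}\label{lem:sample}
There are constants $0<c<1$ and $t_0\ge 1$ such that, for every fair set $G$,
\[2\sum_{j=s}^{t-1}\eta_j\le e^{-cs}\qquad\text{whenever }\ t_0\le s\le t\le\tfrac12|G|.\]
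\end{lemma}

\begin{proof}
Fix $\tau$, and fix $j\ge8K/\delta$ with $j+1\le\frac12|G|$. Order the almost fair set $G_0=G\setminus\tau$ uniformly at random. Let $P$ consist of the first $j+1$ entries and $Q$ of the others; note that $|Q|\ge j/2$.

Choose at most $K$ of the first $j+1$ positions, and condition on the entries there, which form a set $F$. Then $P\setminus F$ and $Q$ are uniformly random subsets of $G_0\setminus F$, of size at least $j/2$. By Hoeffding's inequality, with probability at least $1-2e^{-\delta^2j/4}$ the densities of $A_{\tau,F}$ in $P\setminus F$ and of $B_{\tau,F}$ in $Q$ exceed the corresponding densities in $G_0\setminus F$ by at most $\delta/2$. Putting $F$ back into $P$ or into $G_0$ changes densities by at most $K/j\le\delta/8$. Together with \eqref{eq:almost}, this gives \eqref{eq:test} for $F$. There are at most $(j+2)^K$ choices of positions.

Next, condition on the entry $z$ in any one position of $Q$. Then $P$ is a uniformly random subset of the almost fair set $G_0\setminus\{z\}$. By \eqref{eq:almost} and Hoeffding's inequality, $\dens_P(\Gamma_\tau(z))<\frac\nu2$ with probability at most $e^{-\delta^2j/4}$. This bounds the expectation of $\xi$. By Lemma \ref{lem:defect},
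\[\eta_j\le\big(2(j+2)^K+1\big)e^{-\delta^2j/4}.\]
It remains to take $c=\delta^2/8$ and $t_0$ large.
\end{proof}

\section{Traceability and Hamiltonicity}\label{sec:ham}

\subsection{States and their densities}

Fix a fair set $G$. The objects we count are those of the dynamic program for the traveling salesman problem \cite{HK}.

\begin{definition}[state, successor]
A \emph{$t$-state} of $G$ is a pair $(T,\sigma)$, where $T$ is a $t$-subset of $G$ and $\sigma$ is a word in $G\setminus T$. Write $\sigma=x\tau$, with $x$ the first vertex. The \emph{successors} of $(T,x\tau)$ are the $(t+1)$-states $(T\cup\{x\},\tau z)$ such that $x\tau z$ is a facet.
\end{definition}

Given a family $\cA_s$ of $s$-states, we define $\cA_{t+1}$ for $t\ge s$ as the family of all successors of members of $\cA_t$. The \emph{density} $p_t$ of $\cA_t$ is the proportion of $t$-states that belong to it. A family $\cA$ of words in $G$ is the same as a family $\cA_0$ of $0$-states. In this case, $(T,\sigma)\in\cA_t$ if and only if some tight path with vertex set $T\cup\sigma$ starts with a word of $\cA$ and ends with $\sigma$.

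A $t$-cell $(\tau,P,Q)$ contains one $t$-state $(P\setminus\{x\},x\tau)$ for each $x\in P$, and one $(t+1)$-state $(P,\tau z)$ for each $z\in Q$. Every $t$-state and every $(t+1)$-state lies in exactly one $t$-cell. Within the cell, the successor relation is adjacency in $L_\tau$. Let $X\subseteq P$ be the set corresponding to the members of $\cA_t$, and put
\[a=\dens_P(X),\qquad b=\dens_Q(\Gamma_\tau(X)).\]
Then $p_t$ and $p_{t+1}$ are the averages of $a$ and $b$ over all $t$-cells.

To compare distant times, let $v_1,\dots,v_{|G|}$ be a uniformly random ordering of $G$, and set
\[\omega_t=\big(\{v_1,\dots,v_t\},\ v_{t+1}\cdots v_{t+d}\big).\]
The $\omega_t$ form a Markov chain, and each of them is a uniformly random $t$-state. Let $E_t$ be the event $\omega_t\in\cA_t$, so that $\Pr(E_t)=p_t$. The states $\omega_t$ and $\omega_{t+1}$ lie in a common $t$-cell. Given this cell, $x=v_{t+1}$ and $z=v_{t+d+1}$ are independent and uniform in $P$ and $Q$. So $\Pr(E_t\setminus E_{t+1})$ is the average of $a(1-b)$.

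\begin{lemma}\label{lem:monotone}
If $t_0\le s\le t\le\frac12|G|$, then $\ p_t\ge p_s+\kappa\Pr(E_s\setminus E_t)-e^{-cs}$.
\end{lemma}

\begin{proof}
We claim that every cell satisfies $b-a\ge\kappa\,a(1-b)-2\dft$. If $a=0$ this is clear. If $0<a\le1-\kappa$, then $b-a\ge\kappa-\dft$. If $a>1-\kappa$, then $1-b\le\dft$, so $b-a\ge-\dft$ and $a(1-b)\le\dft$. This proves the claim. Averaging over the $j$-cells, we obtain
\[p_{j+1}-p_j\ge\kappa\Pr(E_j\setminus E_{j+1})-2\eta_j.\]
Now sum over $s\le j<t$. The events $E_j\setminus E_{j+1}$ cover $E_s\setminus E_t$, and Lemma \ref{lem:sample} bounds the errors.
\end{proof}

The error in Lemma \ref{lem:monotone} is too large in the first steps, when $T$ is small. We get around this by padding $T$ with dummy vertices, which we discard once they form a small fraction of it.

\begin{lemma}\label{lem:start}
There is a constant $\Lambda\ge t_0$ with the following property. If $D\ge1$ and $\cA$ is a family of words in $G$ of density at least $e^{-D}$, then
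\[p_t\ge e^{-\Lambda D}\qquad\text{whenever }\ \Lambda D\le t\le\tfrac12|G| .\]
\end{lemma}

\begin{proof}
Let $s_0=\max\{t_0,2/c\}$, let $M$ be a positive integer with $e^{cM}\ge2e^2(M+1)$, and let $\Lambda=(M+1)(s_0+1)$. Put $s=\lceil s_0D\rceil$ and $r=Ms$, so that $r+s\le\Lambda D\le t$.

Let $\cB_s$ consist of all $s$-states $(T,\sigma)$ with $\sigma\in\cA$. Its density equals that of $\cA$. By Lemma \ref{lem:monotone}, the density of $\cB_{s+r}$ is at least $e^{-D}-e^{-cs}\ge e^{-cs}\ge e^{-s}$.

If $(T,\sigma)\in\cB_{s+r}$, then $(T',\sigma)\in\cA_r$ for at least one $r$-subset $T'$ of $T$: just remove the $s$ initial elements of $T$. On the other hand, if $(T,\sigma)$ is a uniformly random $(s+r)$-state and $T'$ is a uniformly random $r$-subset of $T$, then $(T',\sigma)$ is a uniformly random $r$-state. Therefore
\[p_r\ \ge\ e^{-s}\binom{r+s}{s}^{-1}\ \ge\ \big(e^2(M+1)\big)^{-s}\ \ge\ 2e^{-cr}.\]
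A second application of Lemma \ref{lem:monotone} yields $p_t\ge e^{-cr}\ge e^{-\Lambda D}$.
\end{proof}

\subsection{Hamiltonian paths}

To push the density above $\frac12$, we use that $E_s$ and $E_t$ are nearly independent when $t$ is much larger than $s+d$.

\begin{lemma}\label{lem:indep}
If $s+d\le t\le\frac12|G|$, then $\ \Pr(E_s\setminus E_t)\ge p_s(1-p_t)-\sqrt{(s+d)/t}$.
\end{lemma}

\begin{proof}
Let $m=|G|$. For a function $h$ on the $j$-subsets of $G$, let $Uh$ assign to each $(j+1)$-set the average of $h$ over its $j$-subsets. If $I_j$ is the corresponding inclusion matrix, then $I_j^\top I_j$ is $m-j$ times the identity plus the adjacency matrix of the Johnson graph $J(m,j)$. The two largest eigenvalues of this graph are $j(m-j)$, on the constants, and $(j-1)(m-j-1)-1$; see \cite[Section 9.1]{BCN}. Hence, for the uniform distributions,
\[\Var(Uh)\le\frac{j(m-j-1)}{(j+1)(m-j)}\Var(h)\le\frac{j}{j+1}\Var(h).\]
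Now let $h(S)=\Pr\big(E_s\mid\{v_1,\dots,v_{s+d}\}=S\big)$ and $g=U^{t-s-d}h$. By iteration, $\Var(g)\le(s+d)/t$.

The event $E_s$ depends only on $v_1,\dots,v_{s+d}$, while $E_t$ depends only on $v_{t+1},\dots,v_m$. Given the latter vertices, $E_s$ has probability $g(\{v_1,\dots,v_t\})$. By the Cauchy--Schwarz inequality, $\Pr(E_s\cap E_t)\le p_sp_t+\sqrt{\Var(g)}$.
\end{proof}

\begin{proposition}\label{prop:half}
There is a constant $C_1$ such that the following holds for $n\ge C_1d$. If $G$ is fair and $\cA$ is a family of words in $G$ of density at least $\frac13$, then
\[p_t>\tfrac12\qquad\text{whenever }\ \tfrac13|G|\le t\le\tfrac12|G| .\]
\end{proposition}

\begin{proof}
Let $p=e^{-2\Lambda}$ and $R=\lceil8/(\kappa p)\rceil$. Choose an integer $Y\ge2\Lambda$ with $e^{-cY}+\sqrt{2/Y}\le\kappa p/8$. Take $C_1=\max\{9Y^{R+1},1/\gamma\}$, so that $Y^{R+1}d\le\frac13|G|$.

Consider the times $s=Y^jd$ and $t=Y^{j+1}d$, for $1\le j\le R$. By Lemma \ref{lem:start} with $D=2$, we have $p_s\ge p$. If $p_t\le\frac34$, then Lemmas \ref{lem:monotone} and \ref{lem:indep} give
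\[p_t-p_s\ \ge\ \kappa\Big(\frac p4-\sqrt{2/Y}\Big)-e^{-cY}\ \ge\ \frac{\kappa p}{8}.\]
This cannot happen for all $R$ values of $j$. So the density exceeds $\frac34$ at some time between $Y$ and $\frac13|G|$. By Lemma \ref{lem:monotone}, it stays above $\frac34-e^{-cY}>\frac12$ until time $\frac12|G|$.
\end{proof}

\begin{theorem}\label{thm:path}
Let $\Delta$ be a locally $\nu$-expanding $d$-complex on $n\ge C_1d$ vertices. Let $G$ be a fair set, and let $\cA,\cB$ be families of words in $G$ of density at least $\frac13$. Then some tight path with vertex set $G$ starts with a word of $\cA$ and ends with the reverse of a word of $\cB$. In particular, $\Delta$ is traceable.
\end{theorem}

\begin{proof}
Write $|G|-d=t+t'$ with $|t-t'|\le1$. Both $t$ and $t'$ lie between $\frac13|G|$ and $\frac12|G|$. The map
\[(T,\sigma)\longmapsto\big(G\setminus(T\cup\sigma),\ \overline\sigma\big)\]
is a bijection from $t$-states to $t'$-states. By Proposition \ref{prop:half}, it sends some member $(T,\sigma)$ of $\cA_t$ to a member of $\cB_{t'}$. Reverse the second of the two corresponding paths, and glue it to the first along $\sigma$. For the last claim, take $G=V$ and let $\cA$ and $\cB$ consist of all words.
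\end{proof}

\subsection{Hamiltonian cycles}\label{sec:cycles}

To close a path into a cycle we must prescribe its ends. The words that can follow a prescribed word may have density as small as $e^{-\Theta(d)}$, far less than Theorem \ref{thm:path} requires. The next lemma takes the square root of the density, at the cost of few vertices.

\begin{lemma}\label{lem:root}
There is a constant $C_2$ with the following property. Let $G$ be fair, and let $D\ge1$ satisfy $C_2(d+D)\le\gamma n$. Let $\cA$ be a family of words in $G$ of density at least $e^{-D}$. Then there is a set $T\subseteq G$ with $|T|\le C_2(d+D)$ such that
\[\{\sigma:\ (T,\sigma)\in\cA_{|T|}\}\]
has density at least $e^{-D/2}$ among the words in $G\setminus T$.
\end{lemma}

\begin{proof}
Let $t_1=\lceil(d+\Lambda D+\log(4/\kappa))/c\rceil$ and $R=\lfloor4\Lambda/\kappa\rfloor+1$. Choose $C_2$ so that $t_1+(R+1)d\le C_2(d+D)$ for all $d,D\ge1$. Suppose that no set $T$ works. We claim that
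\begin{equation}\label{eq:growth}
p_{t+d}\ge e^{\kappa D/4}\,p_t\qquad\text{for }\ t_1\le t\le t_1+(R-1)d .
\end{equation}
Since $p_{t_1}\ge e^{-\Lambda D}$ by Lemma \ref{lem:start}, the claim gives $p_{t_1+Rd}>1$, which is absurd.

Fix $t$ as in \eqref{eq:growth}. For $t\le j\le t+d$ and $\omega\in\cA_j$, define
\[f_j(\omega)=\Pr\big(E_j\cap E_{j+1}\cap\dots\cap E_{t+d}\ \big|\ \omega_j=\omega\big).\]
So $f_{t+d}=1$. Consider a $j$-cell $(\tau,P,Q)$ with $j<t+d$ and $a>0$. By the Markov property, $f_j$ takes the same value on all members of $\cA_j$ in this cell, namely
\[f_j=b\,u,\qquad\text{where $u$ is the average of $f_{j+1}(P,\tau z)$ over $z\in Q\cap\Gamma_\tau(X)$.}\]
The set $Q$ is almost fair, because $j+d\le\gamma n$. So $b\ge\nu/2$ by \eqref{eq:almost}. By downward induction $f_j\ge(\nu/2)^{t+d-j}$, and hence
\[f_j^{-\kappa}\le(2/\nu)^{\nu d/4}\le e^d.\]
We will compare the quantities
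\[\Phi_j=\frac{1}{\#\{j\text{-states}\}}\sum_{\omega\in\cA_j}f_j(\omega)^{-\kappa}.\]

First we check that our cell satisfies
\begin{equation}\label{eq:power}
a\le b^{1+\kappa}+2\dft .
\end{equation}
If $a\le1-\kappa$, then $a\le b-\kappa+\dft$, while $b-b^{1+\kappa}\le\kappa\,b\log(1/b)\le\kappa$. If $a>1-\kappa$, then $b\ge1-\dft$, so $b^{1+\kappa}\ge b^2\ge1-2\dft$. This proves \eqref{eq:power}.

Both $\Phi_j$ and $\Phi_{j+1}$ are averages over the $j$-cells, and cells with $a=0$ contribute to neither. By \eqref{eq:power}, the contribution of our cell to $\Phi_j$ is
\[a\,(bu)^{-\kappa}\ \le\ b\,u^{-\kappa}+2e^d\dft .\]
Its contribution to $\Phi_{j+1}$ is $b$ times the average of $f_{j+1}(P,\tau z)^{-\kappa}$ over $z\in Q\cap\Gamma_\tau(X)$. By convexity this is at least $b\,u^{-\kappa}$. Thus $\Phi_j\le\Phi_{j+1}+2e^d\eta_j$. Summing over $j$ and using Lemma \ref{lem:sample}, we get
\[\Phi_t\le p_{t+d}+e^{d-ct}.\]

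Now let $\omega=(T_0,\sigma_0)\in\cA_t$, and put $T=T_0\cup\sigma_0$. Given $\omega_t=\omega$, we have $\omega_{t+d}=(T,\sigma)$ with $\sigma$ a uniformly random word in $G\setminus T$. Since $T$ does not work, $f_t(\omega)<e^{-D/2}$. Therefore $\Phi_t\ge e^{\kappa D/2}p_t$. Finally, the choice of $t_1$ and Lemma \ref{lem:start} give $e^{d-ct}\le\frac\kappa4e^{-\Lambda D}\le\frac\kappa4p_t$. So
\[p_{t+d}\ge\big(e^{\kappa D/2}-\tfrac\kappa4\big)p_t\ge e^{\kappa D/4}p_t,\]
which is \eqref{eq:growth}.
\end{proof}

We also need to pass from one fair set to another without losing density.

\begin{lemma}\label{lem:cross}
Let $G,G'$ be disjoint fair sets, and let $\cB$ be a family of words in $G'$ of density $\beta$. Then the words $\sigma$ in $G$ such that $\rho\sigma$ is a tight path for some $\rho\in\cB$ have density at least $\beta$.
\end{lemma}

\begin{proof}
For $0\le i\le d$, let $\Omega_i$ be the set of words whose first $d-i$ entries lie in $G'$ and whose last $i$ entries lie in $G$. Let $\cB^i\subseteq\Omega_i$ consist of the ends of the tight paths $\rho z_1\cdots z_i$ with $\rho\in\cB$ and $z_1,\dots,z_i\in G$.

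Group the words $x\tau\in\Omega_i$ and $\tau z\in\Omega_{i+1}$ according to $\tau$. Then $x$ ranges over $P=G'\setminus\tau$ and $z$ over $Q=G\setminus\tau$, and the sizes of these sets do not depend on $\tau$. If $x\tau\in\cB^i$ and $xz$ is an edge of $L_\tau$, then $\tau z\in\cB^{i+1}$. By Lemma \ref{lem:defect} we have $\dft(\tau,P,Q)=0$. Averaging over $\tau$, we see that the density of $\cB^{i+1}$ in $\Omega_{i+1}$ is at least that of $\cB^i$ in $\Omega_i$.
\end{proof}

\begin{proposition}\label{prop:reach}
There is a constant $C_3$ such that the following holds for $n\ge C_3d\log(2d)$. Let $W,W'$ be disjoint very fair sets, and let $\sigma_0$ be a word disjoint from both. Then for at least $\frac23$ of the words $\rho$ in $W'$, there is a tight path consisting of $\sigma_0$, followed by all vertices of $W$ in some order, followed by $\rho$.
\end{proposition}

\begin{proof}
For $G\subseteq W$, let $\cA(G)$ be the family of words $\sigma$ in $G$ such that some tight path consists of $\sigma_0$, then all of $W\setminus G$, then $\sigma$. Let us extend $\sigma_0$ inside $W$, one vertex at a time. By \eqref{eq:almost}, in each of the first $d$ steps at least a proportion $\nu/2$ of the unused vertices is allowed. So $\cA(W)$ has density at least $e^{-D_0}$, where $D_0=d\log(2/\nu)\ge1$.

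Put $D_i=D_0/2^i$, and let $m$ be the first index with $D_m<1$. Then $m\le\log_2D_0+1$. If $C_3$ is large, we have $n\ge C_1d$ and
\[\sum_{i<m}C_2(d+D_i)\le C_2(md+2D_0)\le\gamma n .\]
Set $G_0=W$. Suppose that $i<m$, that $G_i$ is fair, and that $\cA(G_i)$ has density at least $e^{-D_i}$. Let $T$ be the set provided by Lemma \ref{lem:root}, and put $G_{i+1}=G_i\setminus T$. By gluing paths, $\cA(G_{i+1})$ has density at least $e^{-D_{i+1}}$. Moreover $G_{i+1}$ is fair, because at most $\gamma n$ vertices have been deleted from $W$. In the end we obtain a fair set $G=G_m$ such that $\cA(G)$ has density at least $e^{-1}>\frac13$.

Let $\cB$ consist of the reverses of those words $\rho$ in $W'$ for which the desired path does not exist. Suppose that $\cB$ has density at least $\frac13$. By Lemma \ref{lem:cross}, so does the family $\cB'$ of words in $G$ that can follow a word of $\cB$. By Theorem \ref{thm:path}, some tight path with vertex set $G$ starts with a word of $\cA(G)$ and ends with $\overline\sigma$, where $\sigma\in\cB'$. Choose $\overline\rho\in\cB$ such that $\overline\rho\sigma$ is a tight path. Then $\overline\sigma\rho$ is a tight path too. Gluing the three pieces, we get a tight path from $\sigma_0$ through all of $W$ to $\rho$, a contradiction.
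\end{proof}

We can now complete the proof of Main Theorem I.

\begin{theorem}\label{thm:cycle}
There is a constant $C$ such that every locally $\nu$-expanding $d$-complex on $n\ge Cd\log(2d)$ vertices is Hamiltonian. Moreover, for any two disjoint words $\sigma_0,\sigma_1$, some tight path through all vertices starts with $\sigma_0$ and ends with $\sigma_1$.
\end{theorem}

\begin{proof}
Let $\sigma_0,\sigma_1$ be words that are either disjoint or equal, and put $V_0=V\setminus(\sigma_0\cup\sigma_1)$. Split $V_0$ uniformly at random into a set $W_0$, a word $\rho$ and a set $W_1$, where $|W_0|$ and $|W_1|$ are fixed and differ by at most one.

Each of $W_0$, $W_1$, $V_0\setminus W_0$ and $V_0\setminus W_1$ is a uniformly random subset of $V_0$ of size at least $\frac25n$. Densities in $V_0$ and in $V$ differ by at most $2\gamma\le\delta/4$. The number of test sets is at most $3(en/d)^d(n+1)^K$. By Hoeffding's inequality, the four sets are all very fair with probability at least
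\[1-24\,(en/d)^d\,(n+1)^K\,e^{-\delta^2n/20}.\]
This exceeds $\frac9{10}$ as soon as $n/d$ is larger than a suitable constant.

Given $W_0$, the word $\rho$ is uniformly random in $V_0\setminus W_0$. By Proposition \ref{prop:reach}, with probability at least $\frac9{10}\cdot\frac23>\frac12$ there is a tight path from $\sigma_0$ through all of $W_0$ to $\rho$. In the same way, with probability greater than $\frac12$ there is a tight path from $\overline{\sigma_1}$ through all of $W_1$ to $\overline\rho$. So for some splitting both paths exist. Reverse the second one and glue along $\rho$. If $\sigma_0$ and $\sigma_1$ are disjoint, this is the required path. If $\sigma_0=\sigma_1$, it is a Hamiltonian cycle.
\end{proof}

\begin{remark}
The factor $\log(2d)$ comes only from the number of times that Lemma \ref{lem:root} is applied. We do not know whether Theorem \ref{thm:cycle} holds already for $n\ge Cd$.
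\end{remark}

\subsection{The theorems of Dirac, Ore, P\'osa and Chv\'atal}

\begin{corollary}\label{cor:degrees}
For every $0<\varepsilon\le\frac12$ there is a $C$ such that every $d$-complex on $n$ vertices satisfying one of the conditions {\rm (A)--(D)} of Main Theorem II is traceable if $n\ge Cd$, and Hamiltonian if $n\ge Cd\log(2d)$.
\end{corollary}

\begin{proof}
The degree of $x$ in $L_\tau$ is the degree of the ridge $\tau\cup\{x\}$. Condition (A) implies (B). If $x,z$ are distinct and non-adjacent in $L_\tau$, then the union of $\tau\cup\{x\}$ and $\tau\cup\{z\}$ is a non-face with $d+1$ vertices. So by Lemma \ref{lem:classical}(i), condition (B) implies (C) with $\varepsilon/2$ in place of $\varepsilon$. Clearly (C) implies (D). By Lemma \ref{lem:classical}(ii), in all four cases the complex is locally $\frac{\varepsilon^2}{144}$-expanding, provided $N\ge8/\varepsilon$. We conclude by Theorems \ref{thm:path} and \ref{thm:cycle}.
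\end{proof}

\begin{remark}
By the constructions in \cite{KK}, the constant $\frac12$ in (A) cannot be lowered in any dimension. The same is therefore true of the constant $1$ in (B).
\end{remark}

\section{A counterexample with few vertices}\label{sec:KK}

In this section $k=d+1$ is the number of vertices of a facet. For $n=2k$ the largest possible ridge degree is $k+1$, and the Katona--Kierstead conjecture asserts that degree $\lfloor\frac{k+3}2\rfloor$ forces Hamiltonicity. The usual non-Hamiltonian examples omit all the sets that meet a fixed set $X$ in a prescribed number of vertices. But when $n=2k$, the facets of a Hamiltonian cycle come in complementary pairs, so it is enough to omit half of those sets.

We use the symmetric Lov\'asz Local Lemma \cite[Chapter 5]{AS}. Suppose that each of finitely many events has probability at most $q$, and is mutually independent of all the others except at most $r$. If $eq(r+1)\le1$, then with positive probability none of the events occurs.

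\begin{theorem}\label{thm:counter}
Let $k=d+1\ge4$ be even.
\begin{compactenum}[\rm (i)]
\item Some non-Hamiltonian $d$-complex on $2k$ vertices has all ridge degrees at least $\frac34k-\sqrt{2k\log k}$.
\item If $k\ge18$, some non-Hamiltonian $d$-complex on $2k$ vertices has all ridge degrees at least $\frac k2+1=\lfloor\frac{k+3}{2}\rfloor$.
\end{compactenum}
\end{theorem}

\begin{proof}
Fix a set $X$ containing $k$ of the $2k$ vertices. Call a $k$-set \emph{balanced} if it has exactly $k/2$ elements in $X$. The complement of a balanced set is balanced. From each complementary pair of balanced sets, keep one by tossing an independent fair coin. Let the facets of $\Delta$ be the kept sets, together with all unbalanced $k$-sets.

No outcome is Hamiltonian. Indeed, take any cyclic ordering of the vertices, and let $F_i$ be the set of $k$ consecutive vertices starting at position $i$. The numbers $c_i=|F_i\cap X|$ satisfy $|c_{i+1}-c_i|\le1$ and $c_i+c_{i+k}=k$. So $c_i=k/2$ for some $i$. Then $F_i$ and $F_{i+k}$ are complementary balanced sets, and only one of them is a facet.

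Now we estimate the degrees. A ridge contained in no balanced set has degree $k+1$. Every other ridge lies in $k/2$ unbalanced and $m=k/2+1$ balanced $k$-sets. No two of the latter are complementary, so the degree is $k/2$ plus the number of heads in $m$ independent tosses. Each coin affects $2k$ ridges. Hence the degree of a ridge is mutually independent of all other degrees except at most $r=2km=(k+1)^2-1$.

For (i), Hoeffding's inequality shows that a given ridge sees fewer than $\frac m2-\sqrt{2k\log k}$ heads with probability at most $k^{-4}$. Since $e(k+1)^2\le k^4$, the Local Lemma applies.

For (ii), a given ridge sees no heads with probability $2^{-k/2-1}$. The inequality $e(k+1)^2\le2^{k/2+1}$ holds for $k=18$, because $361e<1024$, and hence for all larger even $k$. So the Local Lemma applies again.
\end{proof}

\begin{remark}
For large $k$, the complexes in part (i) satisfy condition (A) with $\varepsilon=\frac15$, and their links have $N=k+2$ vertices. So in the Hamiltonicity statements of Main Theorems I and II, the lower bound on $n$ cannot be replaced by a lower bound on $N$ independent of $d$. Theorem \ref{thm:counter} says nothing against the Katona--Kierstead conjecture for $d$ fixed and $n$ large.
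\end{remark}

\end{document}
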